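# A direct proof that the Reflection Calculus is conservative over the Worm Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Almeida Borges and Joosten proved that the Reflection Calculus RC and their conjunction-free Worm Calculus WC derive the same sequents between worms. We give a short, self-contained proof by induction on RC-derivations. We evaluate formulas by reading a worm from left to right. This validates every axiom of RC except one, and each failure of that axiom is repaired by copying an initial segment of the worm, a step that WC can derive. The proof uses no ordering of worms and no imported result.

## 1. The theorem

Fix a linearly ordered set $\Lambda$ of *letters* $\alpha,\beta,\gamma,\delta,\dots$. *Formulas* are built from $\top$ and propositional variables using $\wedge$ and a unary modality $\alpha\varphi$ for each letter $\alpha$.

A *worm* is a formula $\alpha_1\cdots\alpha_n\top$ with $n\ge0$. We identify it with the word $\alpha_1\cdots\alpha_n$, so $\top$ is the empty word. Capital Latin letters denote worms, and juxtaposition is concatenation. We write $P\ge\alpha$ if every letter of $P$ is at least $\alpha$, and similarly $P>\alpha$. Both conditions hold when $P$ is empty.

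The **Reflection Calculus** RC of Dashkov [8] and Beklemishev [4] has the axioms

$$\varphi\vdash\varphi,\qquad \varphi\vdash\top,\qquad \varphi\wedge\psi\vdash\varphi,\qquad \varphi\wedge\psi\vdash\psi,$$

together with

- (Tr) $\alpha\alpha\varphi\vdash\alpha\varphi$;
- (Mon) $\alpha\varphi\vdash\beta\varphi$, for $\alpha>\beta$;
- (J) $\alpha\varphi\wedge\beta\psi\vdash\alpha(\varphi\wedge\beta\psi)$, for $\alpha>\beta$.

Its rules are

- (Cut) from $\varphi\vdash\psi$ and $\psi\vdash\chi$ infer $\varphi\vdash\chi$;
- (And) from $\varphi\vdash\psi$ and $\varphi\vdash\chi$ infer $\varphi\vdash\psi\wedge\chi$;
- (Nec) from $\varphi\vdash\psi$ infer $\alpha\varphi\vdash\alpha\psi$.

The **Worm Calculus** WC [1] derives only sequents between worms. It has the axiom $A\vdash\top$, the worm instances of (Tr), (Mon), (Cut) and (Nec), and one further rule:

- (R3) from $A\vdash B$ and $A\vdash\beta C$ infer $A\vdash B\beta C$, provided $B>\beta$.

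**Theorem** (de Almeida Borges and Joosten [1]). *For all worms $A$ and $B$,*

$$A\vdash_{\mathsf{RC}}B\quad\Longleftrightarrow\quad A\vdash_{\mathsf{WC}}B.$$

In [1] the letters are ordinals. The version with the class of all ordinals is also covered here, since any derivation mentions only finitely many letters.

### The previous proof

The only previous proof I know is that of [1]; see also the thesis [2] for an account of WC. It goes through the orderings defined by $A<_\alpha B$ iff $B\vdash\alpha A$, and has four parts:

1. irreflexivity of $<_\alpha$ in RC, imported from [7];
2. a decomposition of RC-provable sequents into heads and remainders, imported from [10, Lemma 3.15];
3. trichotomy of $<_\alpha$ on worms $\ge\alpha$, proved inside WC by the method of [9], after a series of lemmas on heads, remainders and bodies;
4. a further induction on the lengths of worms that combines the first three parts.

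Related work on derivations in RC includes a tree rewriting system [12] and cut-free calculi for the case of one modality [11]. These systems retain conjunction, either explicitly or as branching.

### What is new

The contribution is a proof that needs none of parts 1–4. It also does not use the theorem that every closed formula is equivalent to a worm, or any completeness theorem for RC or GLP. Instead, it translates an RC-derivation into WC rule by rule. The only case that needs an idea is axiom (J), which is handled by the copying step in Lemma 3.

Section 2 contains the entire proof of both directions. Section 3 records a word rewriting description of derivability that can be read off from it.

### Credit for ingredients

The truth relation below is Kripke semantics on the canonical tree of a worm [8, 5], closed under transitivity and monotonicity only. Equivalently, it keeps only the forward edges of Fernández-Duque's frame [9, §3.2]. The copying step is a variant of the move in Beklemishev's Worm principle [3]. Running the two premises of (And) one after the other is also how derivations are translated into deep inference in [6]. The easy direction of the theorem and the elementary facts (W1) and (W2) are essentially as in [1], and are reproved here.

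## 2. The proof

We use two elementary facts about WC.

**(W1)** $PC\vdash_{\mathsf{WC}}P$. In particular, $P\vdash_{\mathsf{WC}}P$.

This follows from $C\vdash\top$ by applying (Nec) once for each letter of $P$.

**(W2)** If $P$ is nonempty and $P\ge\alpha$, then $PC\vdash_{\mathsf{WC}}\alpha C$.

If $P$ is a single letter, this is (Mon) or (W1). The induction step, for $\gamma\ge\alpha$, is $\gamma PC\vdash\gamma\alpha C\vdash\alpha\alpha C\vdash\alpha C$.

### Truth at a worm

Define $A\models\varphi$ by recursion on $\varphi$. The constant $\top$ and all variables are true at every worm. A conjunction is true when both conjuncts are. Finally,

$$A\models\alpha\varphi\quad\text{iff}\quad A=PC\text{ for some nonempty }P\ge\alpha\text{ and some }C\models\varphi.$$

Distinguishing whether $P$ has one letter or more gives

$$\gamma C\models\alpha\varphi\quad\text{iff}\quad \gamma\ge\alpha\ \text{ and }\ (C\models\varphi\text{ or }C\models\alpha\varphi).\tag{1}$$

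Iterating (1), we get:

$$\text{if }Q\ge\alpha\text{ and }C\models\alpha\varphi,\text{ then }QC\models\alpha\varphi.\tag{2}$$

**Lemma 1.** *For worms $A$ and $B$, we have $A\models A$, and $A\models B$ implies $A\vdash_{\mathsf{WC}}B$.*

*Proof.* The first claim follows from (1) by induction on $A$.

For the second, use induction on $B$. The case $B=\top$ is an axiom. If $A\models\alpha B'$, write $A=PC$ with $P\ge\alpha$ nonempty and $C\models B'$. Then $A\vdash_{\mathsf{WC}}\alpha C$ by (W2), and $\alpha C\vdash_{\mathsf{WC}}\alpha B'$ by the induction hypothesis and (Nec). Apply (Cut). ∎

Write $A\sqsubseteq A'$ if every formula true at $A$ is true at $A'$. It suffices to check this for formulas beginning with a modality, because every formula is a conjunction of such formulas, variables and $\top$. Put

$$A\rightsquigarrow A'\quad\text{iff}\quad A\vdash_{\mathsf{WC}}A'\ \text{ and }\ A\sqsubseteq A'.$$

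Thus $A\rightsquigarrow A'$ says that WC can pass from $A$ to $A'$ without losing any true formula. This relation is reflexive by (W1) and transitive by (Cut).

**Lemma 2.** *If $C\sqsubseteq D$, then $PC\sqsubseteq PD$. If $C\rightsquigarrow D$, then $PC\rightsquigarrow PD$.*

*Proof.* It suffices to prefix one letter at a time. The first claim is then immediate from (1). The second follows from the first and (Nec). ∎

### Repairing axiom (J)

Axiom (J) need not preserve truth. For example, the worm $21$ satisfies $2\top\wedge01\top$ but not $2(\top\wedge01\top)$. The longer worm $2101$ satisfies both. The same repair always works.

**Lemma 3 (Copying).** *If $\alpha>\beta$ and $A\models\alpha\varphi\wedge\beta\psi$, then there is a worm $A'$ with $A\rightsquigarrow A'$ and $A'\models\alpha(\varphi\wedge\beta\psi)$.*

*Proof.* Since $A\models\alpha\varphi$, the worm $A$ begins with a letter $\gamma\ge\alpha>\beta$. Write $A=\gamma HR$ with $H>\beta$ as long as possible. Thus $R$ is empty or begins with a letter $\le\beta$. Put

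$$D=\beta HR,\qquad A'=\gamma HD=\gamma H\,\beta H\,R.$$

(i) *$A\vdash_{\mathsf{WC}}A'$.* We have $A\vdash_{\mathsf{WC}}\gamma H$ by (W1) and $A\vdash_{\mathsf{WC}}\beta HR$ by (Mon). Since $\gamma H>\beta$, rule (R3) applies.

(ii) *$A\sqsubseteq A'$.* Suppose $R\models\delta\chi$. Then $R$ begins with a letter $\ge\delta$, so $\delta\le\beta$. Hence $\beta H\ge\delta$, and (2) gives $D\models\delta\chi$. This shows $R\sqsubseteq D$. Lemma 2 now gives $\gamma HR\sqsubseteq\gamma HD$.

(iii) *$A'\models\alpha(\varphi\wedge\beta\psi)$.* Let $P\ge\alpha$ be a nonempty prefix of $A$ witnessing $A\models\alpha\varphi$. Since $P>\beta$, it is a prefix of $\gamma H$. Write $\gamma H=PQ$, so that $QR\models\varphi$ and $A'=PQD$. It suffices to show $QD\models\varphi\wedge\beta\psi$.

Since $R\sqsubseteq D$, Lemma 2 gives $QD\models\varphi$. Since $\gamma HR\models\beta\psi$, equivalence (1) gives $D=\beta HR\models\beta\psi$. As $Q>\beta$, (2) gives $QD\models\beta\psi$. ∎

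### Translating derivations

**Proposition 4.** *If $\varphi\vdash_{\mathsf{RC}}\psi$ and $A\models\varphi$, then there is a worm $A'$ with $A\rightsquigarrow A'\models\psi$.*

*Proof.* Use induction on the RC-derivation, for all worms $A$ simultaneously.

*Axioms.* For (J), use Lemma 3. For every other axiom take $A'=A$. This is immediate for the four nonmodal axioms. For (Tr), concatenate the two witnessing prefixes. For (Mon), keep the same prefix.

*(Cut), with premises $\varphi\vdash\psi$ and $\psi\vdash\chi$.* Let $A\models\varphi$. The two induction hypotheses give $A\rightsquigarrow A'\models\psi$ and then $A'\rightsquigarrow A''\models\chi$. Take $A''$.

*(And), with premises $\varphi\vdash\psi$ and $\varphi\vdash\chi$.* Let $A\models\varphi$. The first induction hypothesis gives $A\rightsquigarrow A'\models\psi$. Since $A\sqsubseteq A'$, we still have $A'\models\varphi$. The second hypothesis, applied to $A'$, gives $A'\rightsquigarrow A''\models\chi$. Since $A'\sqsubseteq A''$, we still have $A''\models\psi$. Thus $A\rightsquigarrow A''\models\psi\wedge\chi$.

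*(Nec), with premise $\varphi\vdash\psi$.* Let $A\models\alpha\varphi$, say $A=PC$ with $P\ge\alpha$ nonempty and $C\models\varphi$. The induction hypothesis gives $C\rightsquigarrow C'\models\psi$. By Lemma 2, $A\rightsquigarrow PC'\models\alpha\psi$. ∎

**Proof of the Theorem.** Suppose $A\vdash_{\mathsf{RC}}B$. Since $A\models A$, Proposition 4 gives a worm $A'$ with $A\vdash_{\mathsf{WC}}A'$ and $A'\models B$. By Lemma 1, $A'\vdash_{\mathsf{WC}}B$. Hence $A\vdash_{\mathsf{WC}}B$ by (Cut).

Conversely, every axiom and rule of WC except (R3) belongs to RC. By (And) and (Cut), rule (R3) is derivable in RC once we know that

$$B\wedge\beta C\vdash_{\mathsf{RC}}B\beta C\qquad\text{whenever }B>\beta.$$

We prove this by induction on $B$. For empty $B$ it is an axiom. For the step, let $\gamma>\beta$. Then

$$(\gamma B)\wedge\beta C\ \vdash_{\mathsf{RC}}\ \gamma(B\wedge\beta C)\ \vdash_{\mathsf{RC}}\ \gamma B\beta C$$

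by (J), the induction hypothesis and (Nec). ∎

## 3. A by-product

The proof is an explicit transformation of derivations, and it uses (R3) in only one form. Call a replacement

$$X\,\gamma H\,Y\ \longmapsto\ X\,\gamma H\,\beta H\,Y\qquad(\gamma H>\beta)$$

a *copying step*.

**Corollary 5.** *We have $A\vdash_{\mathsf{RC}}\beta_1\cdots\beta_m$ if and only if finitely many copying steps turn $A$ into a word $P_1\cdots P_mC$ in which each $P_i$ is nonempty and $P_i\ge\beta_i$. If the sequent has an RC-derivation tree with $k$ occurrences of (J), then at most $k$ copying steps are needed.*

*Proof.* Put $B=\beta_1\cdots\beta_m$. By the definition of truth, a worm $A'$ has the stated form exactly when $A'\models B$.

Suppose $A\vdash_{\mathsf{RC}}B$. The proof of Proposition 4 constructs such an $A'$ from $A$, invoking each subderivation once. It makes one copying step at (J) and no change at the other axioms. At (Cut) and (And) it concatenates two sequences of steps. At (Nec) it puts a fixed prefix in front of a sequence of steps, and these remain copying steps. So it uses $k$ copying steps in all.

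Conversely, part (i) of the proof of Lemma 3 uses only $\gamma H>\beta$. Together with (Nec), it shows that every copying step is derivable in WC. If copying steps lead from $A$ to some $A'\models B$, then $A\vdash_{\mathsf{WC}}A'\vdash_{\mathsf{WC}}B$ by Lemma 1. Hence $A\vdash_{\mathsf{RC}}B$. ∎

A copying step can double the length of a worm, so the bound on the number of steps is not a polynomial bound on the size of the derivation.

## References

1. A. de Almeida Borges and J. J. Joosten, *The Worm Calculus*, Advances in Modal Logic 12, 2018. arXiv:1803.10543.
2. A. de Almeida Borges, *Suitable logics: provability, temporal laws, and formalization*, PhD thesis, Universitat de Barcelona, 2023.
3. L. D. Beklemishev, *The Worm principle*, Logic Colloquium '02, Lecture Notes in Logic 27, 2006, 75–95.
4. L. D. Beklemishev, *Calibrating provability logic: from modal logic to reflection calculus*, Advances in Modal Logic 9, 2012, 89–94.
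5. L. D. Beklemishev, *Positive provability logic for uniform reflection principles*, Annals of Pure and Applied Logic 165 (2014), 82–105.
6. L. D. Beklemishev, *A note on strictly positive logics and word rewriting systems*, arXiv:1509.00666.
7. L. D. Beklemishev, D. Fernández-Duque and J. J. Joosten, *On provability logics with linearly ordered modalities*, Studia Logica 102 (2014), 541–566.
8. E. V. Dashkov, *On the positive fragment of the polymodal provability logic GLP*, Mathematical Notes 91 (2012), 318–333.
9. D. Fernández-Duque, *Worms and spiders: reflection calculi and ordinal notation systems*, arXiv:1605.08867.
10. D. Fernández-Duque and J. J. Joosten, *Well-orders in the transfinite Japaridze algebra*, Logic Journal of the IGPL 22 (2014). arXiv:1212.3468.
11. C. Perini Brogi and J. J. Joosten, *Modular proof analysis and cut elimination for the Reflection Calculi RC₁ and QRC₁*, arXiv:2611.01248.
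12. S. Santiago-Fernández, J. J. Joosten and D. Fernández-Duque, *A tree rewriting system for the Reflection Calculus*, arXiv:2407.13619.
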